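\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\lexmin}{\operatorname{lexmin}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Approximating the Maximum Overlap of Polygons\\ by Multilevel Sampling}
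\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two polygons $P$ and $Q$ with $n$ vertices in total, each made of at most $k$ convex pieces. We give a randomized algorithm that finds a translation of $Q$ whose area of overlap with $P$ is at least $1-\eps$ times the optimum, in
\[
O\bigl(n + k^4\eps^{-2}\log^7(k/\eps)\bigr)
\]
time. The previous bound, due to Har-Peled and Roy, is $O(n\,k^{10}\eps^{-6}\log(k/\eps))$.

Thus the problem can be solved in linear time even if $k$ and $1/\eps$ are small powers of $n$. The same approach yields a deterministic algorithm with running time $O(n)+\mathrm{poly}(k/\eps)$, a faster additive approximation for arbitrary polygons, and a linear time algorithm, for fixed $k$ and $\eps$, in every fixed dimension.
\end{abstract}

\section{Introduction}

One way to compare two planar shapes is to slide one over the other, and record the largest area they can be made to share. This is a standard measure in shape matching, as it changes little when the boundaries of the shapes are perturbed.

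The measure is expensive to compute. For two simple polygons with $n$ vertices, Mount et al.~\cite{MSW96} showed that the overlap, as a function of the translation, can have $\Theta(n^4)$ pieces. Their work leads to an exact algorithm with running time $O(n^4\log n)$. Abrahamsen et al.~\cite{ABB26} recently improved this to $O(n^3\log n)$ for orthogonal polygons. The known hardness results \cite{BH01,ABB26} are reductions from 3SUM and a variant of 5SUM. The corresponding hypotheses have since been refuted \cite{AV26,CIMY26}.

\paragraph{Convex polygons.}
If both polygons are convex, the problem can be solved exactly in $O(n\log n)$ time, as shown by de Berg et al.~\cite{BCDKT98}. Chan and Hair~\cite{CH25} reduced this to linear expected time. Ahn et al.~\cite{ACPSV07} gave a $(1-\eps)$-approximation whose running time is logarithmic in $n$.

\paragraph{Additive approximation for general polygons.}
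Cheong et al.~\cite{CEH07} used random sampling to find, in near quadratic time, a translation that is optimal up to an $\eps$ fraction of the area of the smaller polygon. Cheng and Lam~\cite{CL13} improved the running time to $\widetilde O(n^2/\eps^3)$, where $\widetilde O$ hides logarithmic factors. Such a guarantee does not bound the relative error, since the optimum may be arbitrarily small compared to both areas.

\paragraph{Polygons with few convex pieces.}
The work closest to ours is by Har-Peled and Roy~\cite{HR17}. For polygons that decompose into $k$ convex pieces, they gave a deterministic $(1-\eps)$-approximation with running time $O(n\,k^{10}\eps^{-6}\log(k/\eps))$. (We quote the bound and the numbering of the arXiv version.) They approximate the overlap function of every pair of pieces, and overlay the resulting arrangements. We are not aware of any later improvement.

\paragraph{Other related work.}
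Vigneron~\cite{Vig14} gave polynomial time approximation schemes for the overlap of polyhedra in fixed dimension. Matheny and Phillips~\cite{MP21} studied a problem that, in the dual, includes finding a point covered by the largest fraction of $m$ given halfplanes. They achieve additive error $\zeta$ in $\widetilde O(m+1/\zeta^2)$ time, by subsampling along a hierarchy of cuttings.

\section*{Our results}

We show that the dependence on $n$ can be separated from the dependence on $k$ and $\eps$, and that the latter can be made much smaller. Our main result, Theorem~\ref{thm:main}, is a Monte Carlo $(1-\eps)$-approximation algorithm with running time
\[
O\bigl(n+k^4\eps^{-2}\log^7(k/\eps)\bigr).
\]
This is $O(n)$ whenever $k^2/\eps\le n^{1/2-\delta}$, for a constant $\delta>0$. The same tools give three further results.
\begin{itemize}
\item The additive error of Cheng and Lam can be achieved in $O(n+k^2\eps^{-2}\log^7(k/\eps))$ time (Corollary~\ref{cor:additive}). For arbitrary simple polygons this is $\widetilde O(n^2/\eps^2)$, which saves a factor of $1/\eps$.
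\item A $(1-\eps)$-approximation can be computed deterministically in $O(n+k^{12}\eps^{-4}\log^2(k/\eps))$ time (Theorem~\ref{thm:det}). Together with the exact algorithm for small $n$, this beats the bound of \cite{HR17} without randomization.
\item In $\R^d$, a $(1-\eps)$-approximation can be computed in $O(n(k^2/\eps)^{d+2}\log(k/\eps))$ time (Theorem~\ref{thm:highdim}).
\end{itemize}
These results concern the search for the best translation. The algorithm of \cite{HR17} also produces a data structure that approximates the overlap at a query translation, and we do not build such a structure.

\paragraph{Approach.}
We first write the overlap at a translation $t$ \emph{exactly} as $W\cdot\Pr[t\in C]$. Here $C$ is a random convex polygon, and $W$ is at most $100k^2$ times the optimum. Using sampling to turn overlap into depth goes back to Cheong et al.~\cite{CEH07}. Har-Peled and Roy \cite[Section~4.1]{HR17} use translated copies of a large piece to describe its overlap with a small one. What we add is that pairs of incomparable pieces are described by random parallelograms, with a total weight that is tied to the optimum.

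It remains to maximize $\Pr[t\in C]$ up to an additive error of $\zeta\approx\eps/k^2$. We do this in $\widetilde O(1/\zeta^2)$ time, for any distribution of convex polygons. The algorithm uses a sequence of growing sets of candidate points, and estimates only the difference between a candidate and a nearby candidate of the previous set. Such differences have small variance, so the large candidate sets need only small samples. This is the principle of multilevel Monte Carlo~\cite{Gil08}, which also underlies the algorithm of Matheny and Phillips~\cite{MP21}.

\paragraph{Why not use arrangements or cuttings?}
The boundaries of two of our random polygons may cross $\Omega(n)$ times. Thus even the arrangement of two of them can be too expensive to build repeatedly, and the cuttings used for halfplanes are not available. We get around this in two steps. First, we only intersect upper chains with lower chains, which costs polylogarithmic time per pair. Chan~\cite{Cha05} used concave and convex chains in a similar way for linear programming with violations. Second, we find nearby candidates by hashing, instead of by point location. The hash of a point is the set of sampled polygons that contain it, as in the bit sampling scheme of Indyk and Motwani~\cite{IM98}.

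\paragraph{Paper organization.}
Section~\ref{sec:prelim} states the problem and the known results we use. Section~\ref{sec:blocks} reduces overlap to depth, and shows how to compute the depth of many candidate points at once. Section~\ref{sec:depth} contains the multilevel algorithm. Section~\ref{sec:main} applies it to polygons, and gives the additive and deterministic variants. Higher dimensions are handled in Appendix~\ref{app:highdim}.

\section{Preliminaries}\label{sec:prelim}

For sets $X,Y\subseteq\R^2$, let $\mu(X,Y)=\area(X\cap Y)$, let $\mumax(X,Y)=\max_{t}\mu(X,t+Y)$, and let $X-Y=\{x-y \mid x\in X,\ y\in Y\}$. Logarithms are in base $2$. We work in the real RAM model, and assume that a uniform random number in $[0,1]$ can be drawn in constant time. No general position assumption is made.

\begin{problem}\label{prob}
The input consists of $\eps\in(0,1/2)$ and two sets $P$ and $Q$. Each set is given as a union of at most $k$ interior disjoint convex polygons of positive area, called \emph{pieces}. The pieces have $n$ vertices in total. Find a translation $t$ such that $\mu(P,t+Q)\ge(1-\eps)\mumax(P,Q)$.
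\end{problem}

\paragraph{Finding the pieces.}
For simple polygons the pieces need not be given. A simple polygon that has a partition into $k$ convex pieces has at most $2k$ reflex vertices. A simple polygon with $m$ reflex vertices can be split by diagonals into at most $2m+1$ convex pieces in linear time, by triangulating it~\cite{Cha91} and applying the algorithm of Hertel and Mehlhorn~\cite{HM85}. See \cite[Section~2.5]{ORo98} for both bounds. Hence, in $O(n)$ time, we get an instance of Problem~\ref{prob} with $O(k)$ pieces and $O(n)$ vertices.

\paragraph{Approximation by a rectangle.}
\begin{lemma}[{\cite[Lemma~3.1]{HR17}}]\label{lem:rect}
Given a convex polygon $X$, one can compute in linear time a point $z_X$ and a rectangle $A_X$, centered at the origin, such that $z_X+A_X\subseteq X\subseteq z_X+5A_X$.
\end{lemma}

\paragraph{Regions.}
A \emph{region} is a compact convex polygon with $O(n)$ vertices. It may be a segment, a point, or empty. For a nonempty region $C$, let $I_C$ be its projection to the $x$-axis. Let $u_C,l_C:I_C\to\R$ be the functions whose graphs are its upper and lower chains. Both are continuous, $u_C$ is concave, and $l_C$ is convex.

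We require that the vertices of each chain can be read by index, from left to right, in constant time. After $O(n)$ preprocessing this holds for all the pieces. It then holds for any translate of a piece $X$ or of $-X$, which we represent by a pointer and an offset. By binary search, one can intersect a region with a line, or test whether it contains a point, in $O(\log n)$ time.

\paragraph{Two inequalities.}
Let $Z$ be a sum of independent random variables, each within $b$ of its mean, and suppose that the variance of $Z$ is at most $\sigma^2$. \emph{Bernstein's inequality} states that
\[
\Pr\bigl[|Z-\Ex Z|\ge\lambda\bigr]\le 2\exp\Bigl(-\frac{\lambda^2}{2\sigma^2+2b\lambda/3}\Bigr).
\]

\begin{observation}\label{obs:absorb}
For $m\ge2$ we have $m\log^2 n=O(n+m\log^2 m)$. This is clear if $n\le m^2$, and otherwise $m\log^2n\le\sqrt n\log^2n=O(n)$.
\end{observation}

\section{Building blocks}\label{sec:blocks}

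\subsection{The overlap of two pieces as a probability}

Let $U=[-5,5]^2$. The following lemma treats all pairs of pieces in the same way, regardless of their relative sizes and shapes.

\begin{lemma}\label{lem:mixture}
Let $X$ and $Y$ be two pieces, given with their rectangles from Lemma~\ref{lem:rect}. There are a number $w>0$, computable in constant time, and regions $C(\omega)$, for $\omega\in U$, with the following properties.
\begin{enumerate}
\item[(A)] $w\le100\,\mumax(X,Y)$.
\item[(B)] For every $t\in\R^2$, the set $K_t=\{\omega\in U\mid t\in C(\omega)\}$ is convex, and
\[
\mu(X,t+Y)=w\cdot\area(K_t)/\area(U).
\]
\item[(C)] Given $\omega$, the region $C(\omega)$ can be computed in $O(\log n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $A_X$ and $A_Y$ is the intersection of two strips of the form $\{v\mid|\ip{c}{v}|\le1\}$. This gives four vectors $c$, two belonging to $X$ and two belonging to $Y$. Among them, choose a pair $a,b$ maximizing $|\det(a,b)|$. This maximum is positive. Let
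\[
\Pi=\{v\mid |\ip av|\le1,\ |\ip bv|\le1\}
\qquad\text{and}\qquad
w=25\area(\Pi).
\]

(A) By Cramer's rule and the choice of $a,b$, each of the four vectors equals $\alpha a+\beta b$ with $|\alpha|,|\beta|\le1$. Hence $\Pi/2\subseteq A_X\cap A_Y$. For $t=z_X-z_Y$, the set $X\cap(t+Y)$ contains $z_X+(A_X\cap A_Y)$. Therefore $\mumax(X,Y)\ge\area(\Pi)/4=w/100$.

(B) For $c\in\{a,b\}$, let $z_c(t)=z_X$ if $c$ belongs to $X$, and let $z_c(t)=t+z_Y$ if $c$ belongs to $Y$. Define $v(\omega,t)$ to be the unique point $v$ such that
\begin{equation}\label{eq:v}
\ip{a}{v-z_a(t)}=\omega_1
\qquad\text{and}\qquad
\ip{b}{v-z_b(t)}=\omega_2,
\end{equation}
and set
\[
C(\omega)=\{t\mid v(\omega,t)\in X\cap(t+Y)\}.
\]
Fix $t$. The map $\omega\mapsto v(\omega,t)$ is an affine bijection from $U$ onto a translate of $5\Pi$, which has area $w$. This translate contains $X\cap(t+Y)$, since $X\subseteq z_X+5A_X$ and $t+Y\subseteq t+z_Y+5A_Y$. The set $K_t$ is the preimage of $X\cap(t+Y)$. So it is convex, and it occupies a fraction $\mu(X,t+Y)/w$ of $U$.

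(C) Up to exchanging $a$ and $b$, there are three cases.
\begin{itemize}
\item Both vectors belong to $X$. Then $v=v(\omega,t)$ does not depend on $t$. We have $C(\omega)=v-Y$ if $v\in X$, and $C(\omega)=\emptyset$ otherwise.
\item Both vectors belong to $Y$. Then $v(\omega,t)=t+v_0$, where $v_0=v(\omega,0)$. We have $C(\omega)=X-v_0$ if $v_0\in Y$, and $C(\omega)=\emptyset$ otherwise.
\item The vector $a$ belongs to $X$, and $b$ belongs to $Y$. Consider the lines $\ell=\{v\mid\ip a{v-z_X}=\omega_1\}$ and $\ell'=\{v\mid\ip b{v-z_Y}=\omega_2\}$. Then $v(\omega,t)$ is the crossing point of $\ell$ and $t+\ell'$. So $t\in C(\omega)$ if and only if the segments $X\cap\ell$ and $t+(Y\cap\ell')$ meet. That is, $C(\omega)=(X\cap\ell)-(Y\cap\ell')$, which is a parallelogram (possibly degenerate or empty).
\end{itemize}
In each case $C(\omega)$ is a region, and it is found by one containment test or two line intersections.
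\end{proof}

\subsection{Candidate points}

For a nonempty compact set $C$, let $\lexmin(C)$ be its leftmost point, with ties broken in favor of the lowest. Families of regions may contain repetitions.

\begin{definition}
The set of \emph{candidates} of a finite family $R$ of regions is
\[
V(R)=\{\lexmin(C\cap D)\mid C,D\in R,\ C\cap D\ne\emptyset\},
\]
where $C=D$ is allowed.
\end{definition}

The next lemma is a standard consequence of Helly's theorem.

\begin{lemma}\label{lem:helly}
If a nonempty finite family $F$ of regions has a common point, then there are $C,D\in F$ such that $\lexmin(\bigcap F)=\lexmin(C\cap D)$.
\end{lemma}

\begin{proof}
Let $p=\lexmin(\bigcap F)$, and let $Z$ be the convex set of all points lexicographically smaller than $p$. The family $F\cup\{Z\}$ has no common point, so by Helly's theorem some three or fewer of its members have none. All members of $F$ contain $p$, so $Z$ is one of these. The intersection of the others contains $p$, and no smaller point.
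\end{proof}

\subsection{Computing the depth of all the candidates}

For nonempty regions $C$ and $E$, let
\[
J(C,E)=\{x\in I_C\cap I_E\mid l_E(x)\le u_C(x)\}.
\]

\begin{lemma}\label{lem:J}
The set $J(C,E)$ is a closed interval or empty, and it can be computed in $O(\log^2n)$ time.
\end{lemma}

\begin{proof}
The function $h=u_C-l_E$ is concave and piecewise linear on $I_C\cap I_E$, which proves the first claim. Its value and one-sided slopes at a given $x$ can be computed in $O(\log n)$ time. A binary search over the vertices of $u_C$, guided by these slopes, confines a maximizer of $h$ to one edge of $u_C$. A second binary search, over the vertices of $l_E$, finds it. If the maximum is negative, then $J(C,E)$ is empty. Otherwise, $h$ is monotone on each side of the maximizer. The same two searches, now guided by the sign of $h$, locate each endpoint of $J(C,E)$ in an interval on which $h$ is linear.
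\end{proof}

\begin{lemma}\label{lem:batch}
Let $R$ be a family of $r$ regions, and let $S$ be a family of $s$ weighted regions. One can compute $V(R)$, and for every $p\in V(R)$ the total weight of the regions of $S$ that contain $p$, in time
\[
O\bigl(r(r+s)(\log^2n+\log(r+s))\bigr).
\]
\end{lemma}

\begin{proof}
Discard the empty regions. We use the following simple structure. Given $s$ weighted closed intervals, sort their left and right endpoints, and compute prefix sums of the weights. The total weight of the intervals containing a query value can then be found by two binary searches.

For $C,D\in R$, the projection of $C\cap D$ to the $x$-axis is $J(C,D)\cap J(D,C)$. If it is nonempty, the candidate of $C$ and $D$ is $p=(x,y)$, where $x$ is the left endpoint of this interval and $y=\max(l_C(x),l_D(x))$. So $V(R)$ is obtained by $O(r^2)$ applications of Lemma~\ref{lem:J}. There are two kinds of candidates.

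Suppose first that $x$ is the left endpoint of $I_C$ or of $I_D$. All such candidates lie on at most $r$ vertical lines. For each of these lines, we intersect it with all the regions of $S$, and store the resulting intervals in the above structure. Each such candidate is then handled by one query.

Otherwise, the continuous function $\min(u_C,u_D)-\max(l_C,l_D)$ is defined and negative just to the left of $x$, and it is nonnegative at $x$. So it vanishes at $x$, and there are $A,B\in\{C,D\}$ with $y=u_A(x)=l_B(x)$. Consider any $E\in S$. If $x\in I_E$, then at least one of the inequalities $l_E(x)\le y$ and $y\le u_E(x)$ holds, and $p\in E$ exactly when both hold. The first says that $x\in J(A,E)$, and the second says that $x\in J(E,B)$. Therefore
\begin{equation}\label{eq:split}
\ind{p\in E}=\ind{x\in J(A,E)}+\ind{x\in J(E,B)}-\ind{x\in I_E}.
\end{equation}
This also holds if $x\notin I_E$, as then every term is zero. For every $A\in R$, we build one structure for the intervals $J(A,E)$, and one for the intervals $J(E,A)$, where $E$ ranges over $S$. We build one more for the intervals $I_E$. By \eqref{eq:split}, the weight at $p$ is obtained by three queries.

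Overall, we compute $O(r(r+s))$ intervals, build $O(r)$ structures of size $s$, and perform $O(r^2)$ queries.
\end{proof}

\section{Approximating the maximum depth of a random region}\label{sec:depth}

Let $\D$ be a distribution over regions, from which a sample can be drawn in $O(\log n)$ time. For a random region $C$ from $\D$, and points $p$ and $q$, define
\[
\dep(p)=\Pr[p\in C]
\qquad\text{and}\qquad
\rho(p,q)=\Pr[C\text{ contains exactly one of }p,q].
\]
The function $\rho$ satisfies the triangle inequality, and $|\dep(p)-\dep(q)|\le\rho(p,q)$. We assume that the depth attains its maximum, at a point $t^*$. It is convenient to add a dummy point $\bot$, which belongs to no region and has depth $0$.

\subsection{A small sample has a candidate near the optimum}

The \emph{witness} of a finite family $R$ is the point $\lexmin\bigl(\bigcap\{C\in R\mid t^*\in C\}\bigr)$. If no member of $R$ contains $t^*$, the witness is $\bot$. By Lemma~\ref{lem:helly}, the witness belongs to $V(R)\cup\{\bot\}$. Witnesses are used only in the analysis.

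The first half of the following proof is the sampling argument of Clarkson~\cite{Cla95}, in the form given by G\"artner and Welzl~\cite{GW01}.

\begin{lemma}\label{lem:witness}
If $p$ is the witness of $r$ independent samples from $\D$, then $\Ex[\rho(p,t^*)]\le4/(r+1)$.
\end{lemma}

\begin{proof}
For a given $p$, and a fresh sample $C$, let $\nu=\Pr[t^*\in C,\ p\notin C]$. Then $\Ex[\nu]$ is the probability that the last of $r+1$ samples contains $t^*$ and misses the witness of the first $r$. When this happens, deleting the last sample changes the witness of the $r+1$ samples. By Lemma~\ref{lem:helly}, at most two of the $r+1$ samples have the property that their deletion changes the witness. By symmetry, $\Ex[\nu]\le2/(r+1)$.

Since $t^*$ has maximum depth,
\[
\Pr[p\in C,\ t^*\notin C]=\nu-\bigl(\dep(t^*)-\dep(p)\bigr)\le\nu.
\]
Hence $\rho(p,t^*)\le2\nu$.
\end{proof}

\subsection{The multilevel algorithm}

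\begin{algorithm}\label{alg:main}
The input is $\D$ and a parameter $\zeta\in(0,1/2)$. Let $L=\lceil\log(200/\zeta)\rceil$ and $c=10^6$. Level $0$ consists of the set $V_0=\{\bot\}$. Its only point is \emph{alive}, and has estimate $\est_0(\bot)=0$. For $i=1,\dots,L$, do the following.
\begin{enumerate}
\item[(A)] Draw three independent samples $R_i$, $H_i$ and $S_i$ from $\D$, of sizes
\[
r_i=2^i,\qquad
h_i=\Bigl\lfloor\frac{2^i}{480L}\Bigr\rfloor,\qquad
s_i=\Bigl\lceil\frac{cL^4}{2^i\zeta^2}\Bigr\rceil,
\]
respectively. Let $V_i=V(R_i)\cup\{\bot\}$.
\item[(B)] Give every member of $H_i$ an independent uniform weight in $[0,1]$. For every $p\in V_{i-1}\cup V_i$, compute its \emph{signature}, which is the total weight of the members of $H_i$ containing $p$. Compute also the fraction $f_i(p)$ of the members of $S_i$ that contain $p$.
\item[(C)] A point $p\in V_i$ is \emph{alive} at level $i$ if some point $q$ that is alive at level $i-1$ has the same signature. Let the first such $q$, in a fixed order that does not depend on $S_1,\dots,S_L$, be the \emph{parent} of $p$. Set
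\[
\est_i(p)=\est_{i-1}(q)+f_i(p)-f_i(q).
\]
\end{enumerate}
Return a point that is alive at level $L$ and has the largest estimate. If this point is $\bot$, return an arbitrary point of the plane.
\end{algorithm}

Note that $\bot$ is alive at every level, that $L\ge9$, and that $200/\zeta\le2^L\le400/\zeta$. Also, $|V_i|\le r_i(r_i+1)/2+1\le4^i$. With probability one, two points of $V_{i-1}\cup V_i$ have the same signature if and only if they lie in the same members of $H_i$. We assume from now on that this is the case.

\subsection{Analysis}

We show that a good point survives, that every point is close to its parent, and that the estimates are therefore accurate.

\begin{lemma}\label{lem:survive}
With probability at least $1-1/40-1/25$, some point that is alive at level $L$ has depth at least $\dep(t^*)-\zeta/2$.
\end{lemma}

\begin{proof}
Let $p_0=\bot$, and let $p_i\in V_i$ be the witness of $R_i$. We have $\Ex[\rho(p_i,t^*)]\le4/2^i$. This is trivial for $i=0$, and follows from Lemma~\ref{lem:witness} for $i\ge1$. By the triangle inequality, $\Ex[\rho(p_i,p_{i-1})]\le12/2^i$.

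The sample $H_i$ is independent of $p_i$ and $p_{i-1}$. So the probability that one of its members contains exactly one of these two points is at most $12h_i/2^i\le1/(40L)$. Hence, with probability at least $1-1/40$, the points $p_i$ and $p_{i-1}$ have the same signature at level $i$, for every $i$. In that case, by induction, each $p_i$ is alive at level $i$.

Finally, by Markov's inequality, $\rho(p_L,t^*)>\zeta/2$ with probability at most $8/(2^L\zeta)\le1/25$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\gamma_i=4000L^2/2^i$. With probability at least $99/100$, for every $i\ge1$, every point $p$ alive at level $i$ and its parent $q$ satisfy $\rho(p,q)\le\gamma_i$.
\end{lemma}

\begin{proof}
There is nothing to prove for a level with $\gamma_i\ge1$. For any other level we have $2^i\ge480L$, so $h_i\ge2^i/(960L)$ and $\gamma_ih_i\ge4L$. Fix $R_{i-1}$ and $R_i$. A pair $(p,q)\in V_i\times V_{i-1}$ with $\rho(p,q)>\gamma_i$ receives equal signatures with probability at most $(1-\gamma_i)^{h_i}\le e^{-4L}$. There are at most $16^L$ pairs per level, and $L\cdot16^Le^{-4L}<1/100$ for $L\ge9$.
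\end{proof}

\begin{lemma}\label{lem:estimate}
Fix all the samples $R_i$ and $H_i$, and the weights, such that the conclusion of Lemma~\ref{lem:close} holds. Then, with probability at least $99/100$, every point $p$ alive at level $L$ satisfies $|\est_L(p)-\dep(p)|\le\zeta/4$.
\end{lemma}

\begin{proof}
The fixed choices determine the alive points and their parents, and the samples $S_i$ are independent of these choices. Let $\bot=q_0,q_1,\dots,q_L=p$ be the chain of ancestors of $p$. Then
\[
\est_L(p)=\sum_{i=1}^L\sum_{C\in S_i}\frac{\ind{q_i\in C}-\ind{q_{i-1}\in C}}{s_i}.
\]
This is a sum of independent variables, and its expectation telescopes to $\dep(p)$. A term of level $i$ has second moment $\rho(q_i,q_{i-1})/s_i^2$. So the variance of the sum is at most
\[
\sum_{i=1}^L\frac{\gamma_i}{s_i}
\le\sum_{i=1}^L\frac{4000L^2}{2^i}\cdot\frac{2^i\zeta^2}{cL^4}
=\frac{4000\,\zeta^2}{cL}.
\]
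Each term differs from its mean by at most $2/s_L\le2\cdot2^L\zeta^2/(cL^4)\le800\,\zeta/(cL)$. By Bernstein's inequality with $\lambda=\zeta/4$, the error exceeds $\zeta/4$ with probability at most
\[
2\exp\Bigl(-\frac{cL}{16\cdot8200}\Bigr)\le2e^{-4L}.
\]
The claim follows by a union bound over the at most $4^L$ points of $V_L$.
\end{proof}

\paragraph{The result.}

\begin{theorem}\label{thm:depth}
With probability at least $9/10$, Algorithm~\ref{alg:main} returns a point of depth at least $\dep(t^*)-\zeta$. Its running time is $O\bigl(\zeta^{-2}L^5(\log^2n+L)\bigr)$, where $L=O(\log(1/\zeta))$.
\end{theorem}

\begin{proof}
The conclusions of Lemmas~\ref{lem:survive}, \ref{lem:close} and~\ref{lem:estimate} all hold, except with probability $1/40+1/25+2/100<1/10$. Let $p$ be the point provided by Lemma~\ref{lem:survive}, and let $\hat p$ be the alive point with the largest estimate. Then
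\[
\dep(\hat p)\ge\est_L(\hat p)-\frac\zeta4\ge\est_L(p)-\frac\zeta4\ge\dep(p)-\frac\zeta2\ge\dep(t^*)-\zeta.
\]
If $\hat p=\bot$, replacing it by an actual point does not decrease the depth.

Step (B) consists of at most four applications of Lemma~\ref{lem:batch}, with $R\in\{R_{i-1},R_i\}$ and $S\in\{H_i,S_i\}$. All the sample sizes have logarithm $O(L)$, and
\[
r_i(r_i+h_i+s_i)=O\bigl(4^i+L^4/\zeta^2\bigr)=O\bigl(L^4/\zeta^2\bigr).
\]
So this step takes $O(\zeta^{-2}L^4(\log^2n+L))$ time per level. This dominates the time to draw the samples, and the time for step (C), which is done by sorting the signatures.
\end{proof}

\begin{remark}\label{rem:boost}
The failure probability can be reduced to any $\varphi\in(0,1/2)$, at the cost of a factor $O(\log^2(1/\varphi))$ in the running time. Run the algorithm $O(\log(1/\varphi))$ times with parameter $\zeta/2$. Estimate the depths of the outputs to within $\zeta/4$, using a fresh sample of $O(\zeta^{-2}\log(1/\varphi))$ regions, and return the best one.
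\end{remark}

\section{Approximating the maximum overlap of polygons}\label{sec:main}

Let $P_1,P_2,\dots$ and $Q_1,Q_2,\dots$ be the pieces in an instance of Problem~\ref{prob}.

\paragraph{The algorithm.}
Store the chains of every piece in arrays, and compute its rectangle using Lemma~\ref{lem:rect}. For every pair $P_i,Q_j$, let $w_{ij}$ and $C_{ij}(\cdot)$ be the number and the regions of Lemma~\ref{lem:mixture}, and let $W=\sum_{i,j}w_{ij}$. Let $\D$ be the following distribution: pick a pair $(i,j)$ with probability $w_{ij}/W$, pick $\omega$ uniformly in $U$, and output $C_{ij}(\omega)$. Run Algorithm~\ref{alg:main} on $\D$ with $\zeta=\eps/(100k^2)$, and return its output.

\paragraph{Analysis: quality of the solution.}
The pieces of each polygon are interior disjoint. So, by Lemma~\ref{lem:mixture}(B), for every $t$ we have
\begin{equation}\label{eq:identity}
\mu(P,t+Q)=\sum_{i,j}\mu(P_i,t+Q_j)=W\cdot\dep(t).
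\end{equation}
In particular, the depth is continuous and has bounded support, so it attains its maximum. By Lemma~\ref{lem:mixture}(A),
\begin{equation}\label{eq:W}
W\le100\sum_{i,j}\mumax(P_i,Q_j)\le100k^2\,\mumax(P,Q).
\end{equation}
By Theorem~\ref{thm:depth}, with probability at least $9/10$ the returned translation $t$ satisfies
\[
\mu(P,t+Q)\ge\mumax(P,Q)-\zeta W\ge(1-\eps)\,\mumax(P,Q).
\]

\paragraph{Analysis: running time.}
The preprocessing takes $O(n+k^2)$ time. A sample from $\D$ is drawn in $O(\log n)$ time, by a binary search in the prefix sums of the $w_{ij}$, followed by Lemma~\ref{lem:mixture}(C). By Theorem~\ref{thm:depth}, and Observation~\ref{obs:absorb} with $m=\zeta^{-2}L^5$, the total time is
\begin{equation}\label{eq:time}
O\bigl(n+k^2+\zeta^{-2}L^5(\log^2n+L)\bigr)=O\bigl(n+k^2+\zeta^{-2}\log^7(1/\zeta)\bigr).
\end{equation}

\paragraph{The result.}

\begin{theorem}\label{thm:main}
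Let $P$ and $Q$ be simple polygons with $n$ vertices in total, each of which has a partition into at most $k$ convex pieces, and let $\eps\in(0,1/2)$. In
\[
O\Bigl(n+\frac{k^4}{\eps^2}\log^7\frac k\eps\Bigr)
\]
time, one can compute a translation $t$ such that $\mu(P,t+Q)\ge(1-\eps)\mumax(P,Q)$ with probability at least $9/10$. The same holds for polygons that have holes or several components, if the pieces are given as in Problem~\ref{prob}.
\end{theorem}

The success probability can be increased as in Remark~\ref{rem:boost}. We do not claim that the exponent of $k$ is optimal. However, every simple polygon has $k\le n$. So a smaller exponent would give a truly subquartic approximation scheme for arbitrary simple polygons, and we know of no such scheme.

\subsection{Additive error}

\begin{corollary}\label{cor:additive}
In the setting of Theorem~\ref{thm:main}, one can compute in $O(n+k^2\eps^{-2}\log^7(k/\eps))$ time a translation $t$ such that, with probability at least $9/10$,
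\[
\mu(P,t+Q)\ge\mumax(P,Q)-\eps\min\bigl(\area(P),\area(Q)\bigr).
\]
\end{corollary}

\begin{proof}
We have $\mumax(P_i,Q_j)\le\min(\area(P_i),\area(Q_j))$. The first inequality of \eqref{eq:W} thus gives $W\le100k\min(\area(P),\area(Q))$. Run the same algorithm with $\zeta=\eps/(100k)$, and apply \eqref{eq:identity} and \eqref{eq:time}.
\end{proof}

\subsection{A deterministic algorithm}

Since the sets $K_t$ of Lemma~\ref{lem:mixture} are convex, the random choice of $\omega$ can be replaced by a grid.

\begin{theorem}\label{thm:det}
In the setting of Theorem~\ref{thm:main}, a translation $t$ with $\mu(P,t+Q)\ge(1-\eps)\mumax(P,Q)$ can be computed deterministically in $O(n+k^{12}\eps^{-4}\log^2(k/\eps))$ time.
\end{theorem}

\begin{proof}
Let $g=\lceil1600k^2/\eps\rceil$, and partition $U$ into $g\times g$ equal cells. For every pair $(i,j)$ and every cell center $\omega$, take the region $C_{ij}(\omega)$ with weight $w_{ij}/g^2$. This gives a family $G$ of $N=O(k^6/\eps^2)$ regions. Let $\psi(t)$ be the total weight of the regions of $G$ that contain $t$.

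Fix $t$ and a pair $(i,j)$. The boundary of the convex set $K_t$ consists of at most four arcs that are monotone in both coordinates. So it meets the interiors of at most $8g$ cells. The interior of any other cell is either contained in $K_t$ or disjoint from it. By Lemma~\ref{lem:mixture}(B), the contribution of this pair to $\psi(t)$ differs from $\mu(P_i,t+Q_j)$ by at most $8w_{ij}/g$. Summing over the pairs and using \eqref{eq:W}, we get
\[
|\psi(t)-\mu(P,t+Q)|\le8W/g\le(\eps/2)\,\mumax(P,Q).
\]
Hence any maximizer of $\psi$ is a valid answer, and the maximum of $\psi$ is positive.

Apply Lemma~\ref{lem:helly} to the regions that contain a maximizer. Since the weights are positive, this shows that $\psi$ is also maximized at a point of $V(G)$. We find this point using Lemma~\ref{lem:batch} with $R=S=G$. By Observation~\ref{obs:absorb}, the total time is $O(n+N^2\log^2N)$.
\end{proof}

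For simple polygons, use Theorem~\ref{thm:det} if $n\ge k^3$, and the exact $O(n^4\log n)$ time algorithm otherwise. The resulting deterministic algorithm takes $O(n\,k^9\eps^{-4}\log^2(k/\eps))$ time for all values of the parameters, which is below the bound of \cite{HR17}.

\appendix

\section{Higher dimensions}\label{app:highdim}

The reduction from overlap to depth does not use planarity. Here $\mu$ denotes the volume of the intersection, and the hidden constants depend on $d$. We use the fact that a linear program with $n$ constraints in fixed dimension can be solved in $O(n)$ time~\cite{Meg84}.

\begin{theorem}\label{thm:highdim}
Fix $d$, and let $\eps\in(0,1/2)$. Let $P,Q\subseteq\R^d$ each be a union of at most $k$ interior disjoint, full dimensional convex polytopes, given by $n$ halfspaces in total. In $O(n(k^2/\eps)^{d+2}\log(k/\eps))$ time, one can compute a translation $t$ such that $\mu(P,t+Q)\ge(1-\eps)\mumax(P,Q)$ with probability at least $9/10$.
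\end{theorem}

\begin{proof}
We first replace Lemma~\ref{lem:rect} by a standard construction. Given a piece $X$, pick any $v_0\in X$. For $m=1,\dots,d$, pick a nonzero vector $y_m$ orthogonal to $e_1,\dots,e_{m-1}$. Find $v_m\in X$ maximizing $|\ip{y_m}{v_m-v_0}|$, and set $e_m=v_m-v_0$. This requires $O(1)$ linear programs, and the vectors $e_m$ form a basis. If $v_0+\sum_m\lambda_me_m\in X$, then taking inner products with $y_m$ gives $|\lambda_m|\le1+\sum_{j>m}|\lambda_j|$, and so $|\lambda_m|\le2^{d-m}$. Conversely, by convexity, $X$ contains this point whenever $\lambda\in[0,1/d]^d$. We thus get a point $z_X$ and a parallelepiped $A_X$, centered at the origin, such that $z_X+A_X\subseteq X\subseteq z_X+\kappa A_X$, where $\kappa=d2^d+1$.

Next, we repeat the proof of Lemma~\ref{lem:mixture}. For two pieces $X$ and $Y$, the parallelepipeds $A_X$ and $A_Y$ are defined by $2d$ vectors. Choose $d$ of them with the largest absolute determinant, and let $\Pi$ be the parallelepiped they define. By Cramer's rule, $\Pi/d\subseteq A_X\cap A_Y$. So the volume $w$ of $\kappa\Pi$ is at most $(d\kappa)^d\mumax(X,Y)$. For $\omega\in[-\kappa,\kappa]^d$, define $v(\omega,t)$ as in \eqref{eq:v}, with one equation for each chosen vector, and define $C(\omega)$ as before. For a uniformly random $\omega$, the same argument gives $\mu(X,t+Y)=w\Pr[t\in C(\omega)]$. The point $v(\omega,t)$ is affine in $t$, so $C(\omega)\subseteq X-Y$ is a polytope given by at most $n$ explicit linear inequalities. Thus \eqref{eq:identity} holds with $W=O(k^2\mumax(P,Q))$, and it suffices to maximize the depth up to an additive error $\zeta=\Theta(\eps/k^2)$.

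In $\R^d$, Helly's theorem gives Lemma~\ref{lem:helly} with $d$ sets in place of two. The proof of Lemma~\ref{lem:witness} then shows that the witness $p$ of $r$ samples satisfies $\Ex[\rho(p,t^*)]\le2d/(r+1)$. Take $r=\lceil80d/\zeta\rceil$. By Markov's inequality, $\dep(p)\ge\dep(t^*)-\zeta/2$ with probability at least $19/20$.

For every choice of at most $d$ of these samples, compute the lexicographically smallest point of their intersection, if it exists, using $d$ linear programs. These $O(\zeta^{-d})$ candidates, together with $\bot$, include $p$. By Bernstein's inequality and a union bound, a fresh sample of $O(\zeta^{-2}\log(1/\zeta))$ polytopes estimates the depths of all the candidates to within $\zeta/4$, with probability at least $19/20$. We return the candidate with the largest estimate, or an arbitrary point if this candidate is $\bot$. Its depth is at least $\dep(t^*)-\zeta$. Each containment test takes $O(n)$ time, so the total time is $O(n\,\zeta^{-d-2}\log(1/\zeta))$.
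\end{proof}

\end{document}
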